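\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\bbm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\meas}{meas}

\title[Shifted convolution sums]{Shifted convolution sums for Hecke eigenforms: large shifts and long ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exact exponent of the shift $h$ in the mean square of $\sum_{n\le x}\lambda_f(n)\lambda_f(n+h)$, in the full range $h\le x$. For the variance of smoothed sums of length $X$ over a Hecke basis of weight $k$, we extend the asymptotic formula of Nordentoft, Petridis and Risager from $X\le k^{1/2-\e}$ to $X\le k^{3/5-\e}$ for every weight, and to $X\le k^{1-\e}$ for almost every weight.
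\end{abstract}
\maketitle

\section{Introduction}
The correlations
\[
\sum_{n\le X}\lambda(n)\lambda(n+h)
\]
of the Hecke eigenvalues of an automorphic form are known as shifted convolution sums. They govern moments of $L$-functions and the distribution of mass of eigenforms. The divisor function $d(n)$ leads to the binary additive divisor problem, and $r_2(n)$ leads to a case of the hyperbolic circle problem.

Our subject is the cuspidal case. Let $H_k$ be the set of cuspidal Hecke eigenforms $f(z)=\sum\lambda_f(n)n^{(k-1)/2}e(nz)$ of even weight $k$ and level $1$ with $\lambda_f(1)=1$, and put
\[
A_f(X,h)=\sum_{n\le X}\lambda_f(n)\lambda_f(n+h).
\]
Jutila \cite{Ju} showed that $A_f(X,h)\ll_f X^{2/3+\e}$ for $h\le X^{2/3}$, and the bound $h^\e X^{1/2+\e}$ is conjectured. In this direction Nordentoft, Petridis and Risager \cite[Theorem 1.2]{NPR} proved
\begin{equation}\label{old}
\left(\frac1X\int_X^{2X}\abs{A_f(x,h)}^2dx\right)^{1/2}\ll_f h^{1/2}X^{1/2+\e}\qquad\text{for }h\le X^{1/2}.
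\end{equation}

We find the correct power of $h$. Let $\{u_j\}$ be a real orthonormal basis of Hecke--Maass cusp forms of level $1$, and write $c_j(f)=\langle y^k\abs f^2,u_j\rangle$. Let $\theta_f$ be the least $\theta\ge0$ such that every $u_j$ with $c_j(f)\ne0$ has Satake parameters of modulus at most $p^\theta$ at every prime $p$. By Kim and Sarnak \cite{KS} we have $\theta_f\le7/64$, and the Ramanujan--Petersson conjecture gives $\theta_f=0$.

\begin{thm}\label{thm-ms} Let $f\in H_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $X\ge2$ and $1\le h\le X$ we have
\[
\left(\frac1X\int_X^{2X}\abs{A_f(x,h)}^2dx\right)^{1/2}\ll_f d(h)h^{\theta_f}X^{1/2}\log X.
\]
\item Let $\vartheta\ge0$ and $\eta>0$. If the left-hand side is $O_{f,\e}(h^\vartheta X^{1/2+\e})$ for every $\e>0$, uniformly for $h\le X^\eta$, then $\vartheta\ge\theta_f$.
\end{enumerate}
\end{thm}

Thus $h^{1/2}$ in \eqref{old} becomes $h^{7/64+\e}$ unconditionally, and the conjectured bound holds in mean square if and only if $\theta_f=0$. For smooth sums, bounds with the Ramanujan exponent are due to Blomer \cite{Bl} and to Blomer and Harcos \cite{BH}. Suvitie \cite{Su} treats mean squares with a further average over $h$. For the divisor function, uniformity in the shift is studied in \cite{Mo,IM,Me}. Our proof of (i) combines an exact spectral expansion with the mean value method of Gallagher \cite{Ga}; compare \cite{Ch} for the hyperbolic circle problem.

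Next we let $f$ vary. For real $W\in C_c^\infty(0,\infty)$ put
\[
A_f^W(X,h)=\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)W\left(\frac{n+h/2}X\right).
\]
Fix two such functions $W_1,W_2$ and shifts $h_1,h_2\ge1$. With $\tau_1(n)=\sum_{d\mid n}d$, define $E_k(X)$ by
\begin{gather*}
\frac{2\pi^2}{k-1}\sum_{f\in H_k}\frac{A_f^{W_1}(X,h_1)A_f^{W_2}(X,h_2)}{L(1,\sym^2f)}=B_{h_1,h_2}(W_1,W_2)X+E_k(X),\\
B_{h_1,h_2}(W_1,W_2)=\tau_1((h_1,h_2))\int_0^\infty W_1(h_1y)W_2(h_2y)\,dy.
\end{gather*}
By \cite[Theorem 1.3]{NPR} we have $E_k(X)\ll1$ for $X\ll k^{1/2-\e}$. In that range every off-diagonal term of the Petersson formula is exponentially small, and larger $X$ are left open in \cite{NPR}. We pass this threshold. In the next two theorems implied constants depend on $W_i,h_i,\delta,\e$.

\begin{thm}\label{thm-every} For every even $k\ge12$ and $1\le X\le k^{3/5}$ we have
\[
E_k(X)\ll1+X^{8/3}k^{-1+\e}.
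\]
In particular, the asymptotic formula holds with a power saving for $X\le k^{3/5-\delta}$, for any $\delta>0$.
\end{thm}

\begin{thm}\label{thm-almost} Let $0<\delta<1/2$. For $1\le X\le(2K)^{1-\delta}$ we have
\[
\Bigg(\frac1K\sum_{\substack{K\le k\le2K\\ 2\mid k}}\ \sup_{1\le X'\le X}\abs{E_k(X')}^2\Bigg)^{1/2}\ll1+X^2K^{-1+\e}.
\]
All but $O(K^{1-\delta})$ even $k\in[K,2K]$ satisfy $E_k(X)\ll1+Xk^{-\delta/3}$ simultaneously for all $1\le X\le k^{1-\delta}$.
\end{thm}

The range in Theorem \ref{thm-almost} is the natural one, since for $X\asymp k$ the off-diagonal terms enter the main term \cite{LS2}. We expect the asymptotic formula to hold for every weight when $X\le k^{1-\delta}$, but we do not prove this: beyond $k^{3/5}$ we cannot exclude exceptional weights.

The earlier results known to us for $X>k^{1/2}$ sum the variance over many weights or spectral parameters. An asymptotic formula for a smooth sum over $k\asymp K$ is given in \cite[Theorem 2.1]{NPR2}, following Luo and Sarnak \cite{LS1,LS2}. For Maass forms, Wang, Wang and Zhu \cite{WWZ} obtain upper bounds of the expected order in spectral windows of length $T^{1/5}$, building on Khan and Young \cite{KY}. Such sums let the errors from different weights cancel, so they give no asymptotics for an individual weight.

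We use one Poisson summation to write the off-diagonal term as an exponential sum whose phase does not depend on the modulus. Theorem \ref{thm-almost} then follows from two applications of the large sieve, and Theorem \ref{thm-every} from a two-dimensional van der Corput estimate with arbitrary periodic coefficients.

\section{Spectral expansion of shifted convolution sums}
In this section $f\in H_k$ is fixed, $\nu=k-1$, and implied constants may depend on $f$. Let $1/4+t_j^2$ be the eigenvalue of $u_j$; recall that $t_j>1$. Let $a_j(h)=a_j(1)\lambda_j(h)$ and $\varphi(1/2+it,h)$ be the $h$th Fourier coefficients of $u_j$ and of the Eisenstein series $E(z,1/2+it)$, normalized as in \cite{NPR}. Put $c_t(f)=\langle y^k\abs f^2,E(\cdot,1/2+it)\rangle$, and define a measure $\mu_h$ on $[0,\infty)$ by
\[
\int g\,d\mu_h=\frac{(4\pi)^k}4\bigg(\sum_ja_j(h)c_j(f)g(t_j)+\frac1{4\pi}\int_\R\varphi(\tfrac12+it,h)c_t(f)g(\abs t)\,dt\bigg).
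\]
Selberg's method gives, for $\Re s>1$ (see \cite[Section 2]{NPR} or \cite[(1.20)]{Ju}),
\begin{gather}\label{selberg}
\sum_{n\ge1}\frac{\lambda_f(n)\lambda_f(n+h)}{(n+h)^s}\left(\frac n{n+h}\right)^{\nu/2}=2h^{1/2-s}\int G(s,r)\,d\mu_h(r),\\
G(s,r)=\frac{\Gamma(s-\frac12+ir)\Gamma(s-\frac12-ir)}{\Gamma(s)\Gamma(s+\nu)}.\notag
\end{gather}
We need the estimates of Good \cite[Theorem 1]{Go} and Kuznetsov \cite[Theorem 6]{Ku}: for $R\ge2$ and an absolute constant $C$,
\begin{gather*}
\sum_{t_j\le R}\abs{c_j(f)}^2e^{\pi t_j}+\int_{-R}^R\abs{c_t(f)}^2e^{\pi\abs t}dt\ll R^{2k},\\
\sum_{t_j\le R}\frac{\abs{a_j(1)}^2}{\cosh\pi t_j}=CR^2+O(R\log R).
\end{gather*}
Also $\varphi(1/2+it,h)\ll d(h)e^{\pi\abs t/2}\log(2+\abs t)$. Put $\Lambda=d(h)h^{\theta_f}$, so that $\abs{\lambda_j(h)}\le\Lambda$ whenever $c_j(f)\ne0$. Cauchy--Schwarz gives
\begin{equation}\label{mu}
\abs{\mu_h}([0,R])\ll\Lambda R^{k+1},\qquad\sum_{0\le n\le R}\abs{\mu_h}([n,n+1))^2\ll\Lambda^2R^{2k+1}\log R.
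\end{equation}

To allow $h$ as large as $X$ we invert \eqref{selberg} exactly, using the Legendre function
\[
\omega_r(\xi)=\sqrt{\sinh\xi}\;P^{-\nu}_{-1/2+ir}(\cosh\xi).
\]
It satisfies
\begin{equation}\label{ode}
-\omega_r''+\frac{\nu^2-1/4}{\sinh^2\xi}\,\omega_r=r^2\omega_r,\qquad\omega_r(\xi)\ll\min(\xi^{k-1/2},\xi).
\end{equation}
The bound is uniform in $r$, because by \cite[8.715.1]{GR} the function $\omega_r(\xi)$ is a fixed multiple of $(\sinh\xi)^{1/2-\nu}\int_0^\xi(\cosh\xi-\cosh t)^{\nu-1/2}\cos(rt)\,dt$. For $r,\xi\ge1$ we have, by \cite[8.723.1]{GR},
\begin{equation}\label{osc}
\omega_r(\xi)=\sum_\pm\gamma(\pm r)e^{\pm ir\xi}F_{\pm r}(\xi),\qquad\gamma(r)=\frac{\Gamma(ir)}{\sqrt{2\pi}\,\Gamma(k-\frac12+ir)},
\end{equation}
where $F_r(\xi)={}_2F_1(\frac12+\nu,\frac12-\nu;1-ir;(1-e^{2\xi})^{-1})$. Here $\abs{\gamma(\pm r)}\asymp r^{1/2-k}$. The hypergeometric series shows that $F_{\pm r}-1$ and each of its $\xi$-derivatives are $O(e^{-2\xi}/r)$.

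For $x>0$ define $\xi_x>0$ by $\cosh\xi_x=1+2x/h$. The following is a form of the explicit formulas in \cite{Mo,Ju}.

\begin{prop}\label{explicit} For $\psi\in C_c^\infty(0,\infty)$ put $\check\psi(r)=\int_0^\infty\psi(\xi)\sqrt{\sinh\xi}\,\omega_r(\xi)\,d\xi$. Then
\[
\Sigma_h(\psi):=\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\psi(\xi_n)=h^{1/2}\int\check\psi\,d\mu_h.
\]
\end{prop}
\begin{proof}
We have
\[
P^{-\nu}_{-1/2+ir}(1+2x)=\frac{(x+x^2)^{\nu/2}}{\nu!}\,{}_2F_1(k-\tfrac12+ir,k-\tfrac12-ir;k;-x),
\]
so \cite[7.512.10]{GR} gives
\begin{equation}\label{mellin}
G(s,r)=\int_0^\infty\left(\frac x{1+x}\right)^{\nu/2}P^{-\nu}_{-1/2+ir}(1+2x)\frac{dx}{(1+x)^s}.
\end{equation}
Define $V\in C_c^\infty(1,\infty)$ by $(x/(1+x))^{\nu/2}V(1+x)=\psi(\xi)$, where $\cosh\xi=1+2x$, and let $\widetilde V$ be its Mellin transform. By \eqref{selberg},
\[
\Sigma_h(\psi)=2h^{1/2}\int\frac1{2\pi i}\int_{(2)}\widetilde V(s)G(s,r)\,ds\,d\mu_h(r).
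\]
The double integral converges absolutely by \eqref{mu} and Stirling's formula. Now insert \eqref{mellin}, apply Mellin inversion, and use $2\,dx=\sinh\xi\,d\xi$.
\end{proof}

\subsection{Mean square bounds}
\begin{proof}[Proof of Theorem \ref{thm-ms} \textup{(i)}]
Let $h\le X\le x\le2X$ and $y=\xi_x$. Then $\xi_X>3/2$, $e^{\xi_X}\asymp X/h$, $y\in[\xi_X,\xi_X+1]$ and $dy/dx\asymp1/X$. Also $\xi_1\asymp h^{-1/2}$. Choose a smooth partition of unity on $[\xi_1,\xi_X+1]$ as follows. One member $\psi_0$ has bounded derivatives and is supported in $[\xi_X-1/2,\xi_X+2]$. The others vanish for $\xi\ge\xi_X$ and are of two kinds. For both we integrate by parts using \eqref{ode}, and then apply Proposition \ref{explicit} and \eqref{mu}.

\begin{enumerate}[label=(\alph*)]
\item There are $O(\log2h)$ functions $\psi$ supported in $\xi\asymp\ell$, for some $\ell\le1$, with $\psi^{(i)}\ll\ell^{-i}$. They satisfy $\check\psi(r)\ll_A\ell^{k+1}(1+\ell r)^{-A}$, so $\Sigma_h(\psi)\ll\Lambda h^{1/2}$.
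\item For each integer $1\le b\le\xi_X$ there are $O(1)$ functions $\psi$ with bounded derivatives, supported where $\xi\ge1$ and $\abs{\xi-b}\le1$. They satisfy $\check\psi(r)\ll_Abe^{b/2}(1+r)^{-A}$, so $\Sigma_h(\psi)\ll\Lambda h^{1/2}be^{b/2}$.
\end{enumerate}
Together these contribute $O(\Lambda X^{1/2}\log X)$ to $A_f(x,h)$.

Fix a smooth function $\rho$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and put $\psi_y(\xi)=\psi_0(\xi)\rho(X(\xi-y))$. The factor $\rho(X(\xi_n-y))$ differs from the sharp cut-off for only $O(1)$ integers $n$. By Deligne's bound we get
\[
A_f(x,h)=\Sigma_h(\psi_y)+O(\Lambda X^{1/2}\log X).
\]
By \eqref{ode}, the range $r\le1$ contributes $O(\Lambda X^{1/2}\log X)$ to $\Sigma_h(\psi_y)$. For $r\ge1$ we insert \eqref{osc} and integrate by parts once. Write $a=\psi_0\sqrt{\sinh}$ and $a_\pm=aF_{\pm r}$. The function
\[
a_\pm'(\xi)\rho(X(\xi-y))+(a_\pm(\xi)-a_\pm(y))X\rho'(X(\xi-y))
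\]
has total variation $O(e^{\xi_X/2})$, so its Fourier transform at $\pm r$ is $O(e^{\xi_X/2}/r)$. The same bound holds for $a_\pm(y)-a(y)$. With $\rho^*(t)=-\int\rho'(u)e^{itu}du$ we find
\[
\check\psi_y(r)=a(y)\sum_\pm\frac{\gamma(\pm r)}{\pm ir}\rho^*(\pm r/X)e^{\pm iry}+O(e^{\xi_X/2}r^{-k-3/2}).
\]
By \eqref{mu} the error term contributes $O(\Lambda X^{1/2})$.

For the main term, majorize the indicator function of $[\xi_X,\xi_X+1]$ by a translate of a fixed non-negative function with Fourier transform supported in $[-1,1]$. On opening the square, only pairs with $\abs{r-r'}\le1$ survive. Since $h\,a(y)^2\ll X$, the mean square of this contribution is
\[
\ll X\sum_{n\ge1}\frac{\abs{\mu_h}([n,n+1))^2}{n^{2k+1}(1+n/X)^2}\ll\Lambda^2X\log^2X,
\]
by the second bound in \eqref{mu}.
\end{proof}

\subsection{The exponent of the shift}
\begin{proof}[Proof of Theorem \ref{thm-ms} \textup{(ii)}]
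Fix $j_0$ with $c_{j_0}(f)\ne0$ and put $r_0=t_{j_0}$. Choose $\phi\in C_c^\infty(-1,1)$ such that $\hat\phi(r)=\int\phi(\xi)e^{ir\xi}d\xi$ is non-zero at $r_0$. Implied constants may now depend on $j_0$, $\phi$ and $\eta$. Let $y\ge y_0=A\log2h$, with $A$ large in terms of $\eta$, and take $\psi(\xi)=\phi(\xi-y)/\sqrt{\sinh\xi}$.

The sum $\Sigma_h(\psi)$ runs over $n\asymp he^y$, where the hypothesis applies. Partial summation and Cauchy--Schwarz give $h^{-1/2}\Sigma_h(\psi)\ll_\e h^\vartheta e^{\e y}$. In Proposition \ref{explicit} the continuous spectrum contributes $O(d(h)y)$ to this quantity, and replacing $F_{\pm r}$ by $1$ in \eqref{osc} costs $O(\Lambda e^{-2y})$. Hence
\[
S_h(y):=\sum_{j,\pm}a_j(h)c_j(f)\gamma(\pm t_j)\hat\phi(\pm t_j)e^{\pm it_jy}\ll_\e h^\vartheta e^{\e y}\qquad(y\ge y_0).
\]
The Laplace transform
\[
\mathcal L_h(s)=\int_0^\infty S_h(y_0+y)e^{-sy}dy=\sum_{j,\pm}\frac{a_j(h)c_j(f)\gamma(\pm t_j)\hat\phi(\pm t_j)e^{\pm it_jy_0}}{s\mp it_j}
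\]
is therefore $O_\e(h^{\vartheta+A\e})$ for $\Re s\ge2\e$. The series continues it meromorphically, and the absolute values of the numerators have sum $O(\Lambda)=O(h)$.

Fix $\varrho>0$ such that every $\pm t_j\ne r_0$ has distance at least $4\varrho$ from $r_0$. The function $(s-ir_0)\mathcal L_h(s)$ is holomorphic and $O(h)$ in the disc with centre $ir_0+\varrho$ and radius $2\varrho$. In the concentric disc of radius $\varrho-2\e$ it is $O_\e(h^{\vartheta+A\e})$. By Hadamard's three circles theorem its value at $ir_0$ is $O_\e(h^{\vartheta+O(\e)})$. That is,
\[
\sum_{t_j=r_0}c_j(f)a_j(h)\ll_\e h^{\vartheta+\e}\qquad\text{for all }h\ge1,\ \e>0.
\]
The left-hand side is the $h$th Fourier coefficient of $\sum_{t_j=r_0}c_j(f)u_j$. Hecke operators preserve bounds of this form, and by multiplicity one some polynomial in them isolates $c_{j_0}(f)u_{j_0}$. Thus $\lambda_{j_0}(h)\ll_\e h^{\vartheta+\e}$. So $\sum_l\lambda_{j_0}(p^l)z^l$ converges for $\abs z<p^{-\vartheta}$, and the Satake parameters of $u_{j_0}$ at $p$ have modulus at most $p^\vartheta$.
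\end{proof}

\begin{rem}
If $L(1/2,u_j)=0$, then $c_j(f)=0$ for all $f$ by Watson's formula \cite{Wa}. Otherwise $c_j(f)\ne0$ for some $f$, since the quantum variance of $u_j$ is a non-zero multiple of $L(1/2,u_j)$ \cite{LS2}. So the conjectured mean-square bound, for all eigenforms $f$, is equivalent to the Ramanujan--Petersson conjecture for all $u_j$ with $L(1/2,u_j)\ne0$.
\end{rem}

\section{The variance over a Hecke basis}
From now on $K$ is large, $K\le k\le2K$ and $\nu=k-1$. Implied constants depend only on $W_i,h_i,\delta,\e$. A smooth function on $(0,\infty)^n$ is called \emph{admissible} if it is supported in a fixed compact set and each of its derivatives is $O(1)$. The function itself may depend on all parameters. A quantity is \emph{negligible} if it is $O_A(K^{-A})$ for every $A$.

The Hecke relations give
\[
A_f^W(X,h)=\sum_{d\mid h}\sum_{r\ge1}\lambda_f(r(r+d))W\left(\frac{h(2r+d)}{2dX}\right).
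\]
We insert this into the Petersson formula
\[
\frac{2\pi^2}{k-1}\sum_{f\in H_k}\frac{\lambda_f(q_1)\lambda_f(q_2)}{L(1,\sym^2f)}=\delta_{q_1,q_2}+2\pi i^k\sum_{c\ge1}\frac{S(q_1,q_2;c)}cJ_\nu\left(\frac{4\pi\sqrt{q_1q_2}}c\right)
\]
with $q_i=r_i(r_i+d_i)$. Put $s_i=2r_i+d_i$, so that $4q_i=s_i^2-d_i^2$. As in \cite[Section 3]{NPR}, the diagonal contributes $B_{h_1,h_2}(W_1,W_2)X+O(1)$. Indeed, $q_1=q_2$ has finitely many solutions with $d_1\ne d_2$, and the remaining terms form Riemann sums. So $E_k(X)$ is $O(1)$ plus $2\pi i^k$ times the sum over $d_1\mid h_1$ and $d_2\mid h_2$ of
\begin{equation}\label{off}
\mathcal O_k=\sum_{c\ge1}\sum_{r_1,r_2\ge1}w_1\left(\frac{s_1}X\right)w_2\left(\frac{s_2}X\right)\frac{S(q_1,q_2;c)}cJ_\nu\left(\frac{4\pi\sqrt{q_1q_2}}c\right),
\end{equation}
where $w_i(y)=W_i(h_iy/2d_i)$. We fix $d_1,d_2$ and allow $w_1,w_2$ to be any real admissible functions. Since $J_\nu(x)\ll(ex/2k)^\nu$, we may restrict to $c\ll X^2/K$. In particular $\mathcal O_k$ is negligible for $X\le K^{1/3}$.

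\subsection{The off-diagonal term}
For $D=\iota-4n$ with $\iota\in\{0,1\}$ and $n\in\Z$, define
\begin{equation}\label{Pc}
\begin{gathered}
P_c(D)=\sideset{}{^*}\sum_{a\bmod c}\beta_\iota(a,c)\,e\left(\frac{an}c\right),\\
\beta_\iota(a,c)=\frac1c\sum_{t\bmod c}e\left(\frac{a(t^2+\iota t)}c+\frac{d_2(2t+\iota)}{2c}\right).
\end{gathered}
\end{equation}
Then $P_c(D)$ is real and depends only on $D$ modulo $4c$. The bound for Gauss sums gives $\beta_\iota(a,c)\ll c^{-1/2}$. Evaluating the Ramanujan sum over $a$ instead, we get
\[
\abs{P_c(D)}\le\sum_{c'\mid c}\#\{t\bmod c':c'\mid t^2+\iota t+n\}\ll c^\e\max\{b:b^2\mid c\}.
\]
Consequently
\begin{equation}\label{Psup}
\sum_{Q\le c<2Q}\max_D\abs{P_c(D)}\ll Q^{1+\e}.
\end{equation}

The next transformation is a smoothed and shifted relative of Zagier's formula for the twisted first moment of symmetric square $L$-functions, see \cite{Za,BF}. Put $\alpha(u,v)=2\arctan\sqrt{v/u}$.

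\begin{prop}\label{dual} Let $K^{1/3}\le X\ll K^{1-\delta}$. Let $Q$ run over the powers of $2$ with $1\le Q\ll X^2/K$, and put $L=X^2/(QK)\gg1$ and $N=X/L^2$. There are admissible functions $\Xi_Q$ such that, up to a negligible error,
\[
\mathcal O_k=\Re\sum_Q\frac LX\sum_{Q\le c<2Q}\ \sum_{u+v\equiv2d_1\,(4)}P_c(d_1^2-uv)\,\Xi_Q\left(\frac uX,\frac vN,\frac cQ\right)e^{i\nu\alpha(u,v)}.
\]
\end{prop}
\begin{proof}
Let $Q\le c<2Q$. The argument $x$ of the Bessel function has size $Z=X^2/Q=KL$, and $K/L\gg K^{2\delta}$. We have
\[
J_\nu(x)=\frac{i^{-\nu}}{2\pi}\int_{-\pi}^\pi e^{i(\nu\phi+x\cos\phi)}d\phi.
\]
Fix a real $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on a sufficiently large interval. On the support of $1-\chi(L\sin\phi)$ the phase has first derivative $\gg K$ in absolute value, and higher derivatives $O(KL)$. Each integration by parts there gains $L/K$. So we may replace $J_\nu(x)$ by
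\[
\widetilde J(x)=\frac{i^{-\nu}}{2\pi}\int_0^\pi\chi(L\sin\phi)e^{i(\nu\phi+x\cos\phi)}d\phi.
\]
The substitution $\phi\mapsto\pi-\phi$ shows that $\widetilde J$ is real.

We apply Poisson summation to $r_2$ modulo $c$. At frequency $m$ the complete sum is
\[
\frac1c\sum_{r\bmod c}\ \sideset{}{^*}\sum_{a\bmod c}e\left(\frac{aq_1+\bar ar(r+d_2)}c+\frac{m(2r+d_2)}{2c}\right)=P_c(m^2-4q_1).
\]
To see this, put $r=at$, which turns the argument into $a(t^2+mt+q_1)/c+d_2(2t+m)/2c$, and then translate $t$. In \eqref{off} this sum is multiplied by
\[
I=\frac{w_1(s_1/X)}{2c}\int w_2\left(\frac sX\right)\widetilde J(x)\,e\left(-\frac{ms}{2c}\right)ds,\qquad x=\frac\pi c\sqrt{(s_1^2-d_1^2)(s^2-d_2^2)}.
\]
Put $\omega=m/s_1$. If $\abs\omega>2$, each integration by parts in $s$ gains $c/(\abs mX)\ll X/(K\abs m)$, so these terms are negligible. The terms $m$ and $-m$ are complex conjugates. We may therefore insert a fixed smooth real factor $\chi_0(\omega)$, with $\chi_0(\omega)+\chi_0(-\omega)=2$ and $\chi_0(\omega)=0$ for $\omega\le-1/2$, and take real parts.

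Solving for $s$ gives $s=cx/(\pi s_1)+E/X$, where $E$ is a function of $(s_1/X,x/Z,c/Q)$ which is bounded together with its derivatives. Thus $e(-ms/2c)=e^{-i\omega x}e(-\omega s_1E/2cX)$, and the last factor has bounded derivatives. Taking $x$ as the variable of integration, we obtain
\[
I=\frac1X\int_0^\pi\chi(L\sin\phi)e^{i\nu\phi}\,\Omega\big(Z(\omega-\cos\phi)\big)Z\,d\phi.
\]
Here $\Omega(y)$ depends smoothly on $s_1/X$, $c/Q$ and $\omega$. It is a Fourier transform of a compactly supported function, and it and all its derivatives are $O_A((1+\abs y)^{-A})$.

At negligible cost we truncate $\Omega$ smoothly to $\abs y\le K^\delta$. On the support of $\chi$ we have $1-\abs{\cos\phi}\asymp L^{-2}$, while $K^\delta/Z=o(L^{-2})$. So $\chi_0(\omega)I$ now vanishes unless $\tau=L^2(1-\omega)\asymp1$. Put $\sigma(\tau)=\sqrt{\tau(2-\tau/L^2)}$. If $y=Z(\omega-\cos\phi)$, then $L\sin\phi=\sigma_y:=\sigma(\tau+yL/K)$ and $d\phi=dy/(K\sigma_y)$. Hence
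\[
I=\frac LXe^{i\nu\arccos\omega}\int\frac{\chi(\sigma_y)}{\sigma_y}\exp\left(\frac{i\nu}K\int_0^y\frac{dy'}{\sigma_{y'}}\right)\Omega(y)\,dy.
\]
As $\omega\ge-1/2$, we have $\sigma_y\asymp1$, with bounded derivatives in $\tau$. Each differentiation with respect to a parameter costs $O(1+\abs y)$, which $\Omega$ absorbs. So, for $1\le c/Q\le2$, the last integral times $\chi_0(\omega)$ agrees with an admissible function of $(s_1/X,\tau,c/Q)$.

Finally put $u=s_1+m$ and $v=s_1-m$. Then $m^2-4q_1=d_1^2-uv$ and $\arccos\omega=\alpha(u,v)$, and the condition $s_1\equiv d_1\pmod2$ becomes $u+v\equiv2d_1\pmod4$. The change of variables $u/X=(2-\tau/L^2)s_1/X$, $v/N=\tau s_1/X$ preserves admissibility.
\end{proof}

We may assume below that $N\gg1$, since otherwise the sum over $v$ is empty.

\subsection{Long range asymptotics for almost all weights}
We use the large sieve \cite[Theorem 7.7]{IK}. If the points $x_r$ are $\Delta$-spaced modulo $1$ and $n$ runs over $M$ consecutive integers, then the matrix $(e(nx_r))$ has squared operator norm at most $M+\Delta^{-1}$.

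\begin{proof}[Proof of Theorem \ref{thm-almost}]
By dyadic subdivision it suffices to treat $X/2\le X'\le X$, where $X'$ depends on $k$. We absorb $X'/X$ into $w_1,w_2$ and apply Proposition \ref{dual}. Expand $\Xi_Q$ in a Fourier series on a fixed box containing its support. The coefficient of index $\bn\in\Z^3$ is $O((1+\abs\bn)^{-4})$, uniformly in $k$. By Minkowski's inequality, and since $(L/X)^2XN=1$, it suffices to prove
\begin{equation}\label{goal}
\sum_{K\le k\le2K}\bigg|\sum_{u,v}a(u,v)b(uv)e^{i\nu\alpha(u,v)}\bigg|^2\ll K^{1+\e}XNQ^2.
\end{equation}
Here $u\asymp X$, $v\asymp N$, $u+v\equiv2d_1\pmod4$, and $b(uv)=\sum_{Q\le c<2Q}\gamma_cP_c(d_1^2-uv)$. The coefficients $a(u,v)$ and $\gamma_c$ are bounded by $1$ and independent of $k$.

Each value of $uv$ occurs $O(K^\e)$ times, and $Q^2\ll XN$ because $X\ll K$. So \eqref{Pc} and the large sieve for the fractions $a/c$ give
\[
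\sum_{u,v}\abs{b(uv)}^2\ll K^\e(XN+Q^2)\sum_{\iota,c,a}\abs{\beta_\iota(a,c)}^2\ll K^\e XNQ.
\]
On the other hand $b(uv)\ll Q^{1+\e}$ by \eqref{Psup}, and $O(XN/G)$ pairs satisfy $G\le\gcd(u,v)<2G$. Therefore
\begin{equation}\label{bL2}
\sum_{G\le\gcd(u,v)<2G}\abs{b(uv)}^2\ll K^\e XNQ\min(1,Q/G).
\end{equation}

Among the pairs with a given greatest common divisor $g$, the fractions $v/u\asymp L^{-2}$ are $\gg g^2/X^2$ apart. The angles $\alpha(u,v)$ are thus $\gg Lg^2/X^2=g^2/(QK)$ apart. Apply Cauchy--Schwarz to the sum over $G\le g<2G$, and then the large sieve to the sum over $k$. The mean square of this dyadic block is at most $O(K(G+Q/G))$ times the sum in \eqref{bL2}. Since $(G+Q/G)\min(1,Q/G)\ll Q$, this proves \eqref{goal} and the first assertion.

For each dyadic $X$ with $K^{1/2}\le X\ll K^{1-\delta}$, the supremum exceeds $XK^{-\delta/3}$ for at most $O(X^2K^{-1+2\delta/3+\e})=O(K^{1-4\delta/3+\e})$ weights. The range $X\le K^{1/2}$ is covered by Theorem \ref{thm-every}, which is proved independently below.
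\end{proof}

\subsection{Asymptotics for a single weight}
We now need cancellation in the sum over $u,v$ for each modulus. We use van der Corput's method with shifts divisible by the modulus, a device from Heath-Brown \cite{HB}. The Hessian of the differenced phase vanishes along certain rays, and we deal with this by averaging over the shift.

\begin{lem}\label{vdc} Let $0<\kappa\le1$ and $g(x,y)=2\kappa^{-1}\arctan(\kappa\sqrt{y/x})$. Let $w$ be admissible, let $\bn_0\in\R^2$, and let $P$ be a function on $(\Z/q\Z)^2$ with $\abs P\le1$. If $N\gg1$, $N^2\ll qF$ and $q^5\ll F$, then
\[
S=\sum_{\bn\in\Z^2}P(\bn)\,w\left(\frac{\bn+\bn_0}N\right)e(Fg(\bn+\bn_0))\ll N^{1+\e}(qF)^{1/3},
\]
uniformly in $\kappa$, $\bn_0$ and $P$.
\end{lem}
\begin{proof}
Put $H=\lfloor N(qF)^{-1/3}\rfloor$. The claim is trivial unless $N$ is large and $H\ge1$. Note that $\eta:=qH/N\ll F^{-1/5}$ is then small, and that $H^3\ll N$. Write $S=\sum P(\bn)a(\bn)$. We average over the translations $\bn\mapsto\bn+2q\bj$ with $\bj\in\{1,\dots,H\}^2$, which fix $P$. Cauchy--Schwarz gives
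\[
\abs S^2\ll\frac{N^2}{H^2}\sum_{\abs\bj_\infty<H}\abs{T(\bj)},\qquad T(\bj)=\sum_\bn a(\bn+q\bj)\overline{a(\bn-q\bj)}.
\]
Clearly $T(0)\ll N^2$. It suffices to show that the vectors with $R\le\abs\bj_\infty<2R$ contribute $O(N^{2+3\e})$ to $\sum\abs{T(\bj)}$, for each $1\le R\le H$. Put
\[
Y=FqR/N,\qquad M=Y/N,\qquad\Delta=N^\e Y^{-1/2}.
\]
Our hypotheses imply
\begin{equation}\label{sizes}
R^4\ll NR\ll Y\le N^2/H^2,\qquad Y\eta^4\le F\eta^5\ll1.
\end{equation}
In particular $M\gg1$ and $\Delta$ is small.

Since $g$ is homogeneous of degree $0$, Poisson summation gives
\[
\abs{T(\bj)}\le N^2\sum_{\bbm\in\Z^2}\abs{\int w_\bj(\bx)\,e(\Phi(\bx)-N\bbm\cdot\bx)\,d\bx},
\]
with $w_\bj$ admissible and $\Phi(\bx)=Fg(\bx+q\bj/N)-Fg(\bx-q\bj/N)$. All derivatives of $\Phi$ are $O(Y)$. Let $\mathcal H$ be the Hessian matrix of $g$. As the difference is symmetric, Taylor's formula gives
\[
\nabla\Phi(\bx)=2Y\mathcal H(\bx)\bj/R+O(Y\eta^2),
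\]
and the error is $O(Y^{1/2})$ by \eqref{sizes}.

Partition the integral smoothly into squares of side $Y^{-1/2}$. After rescaling a square to unit size, the derivatives of the phase of order at least two are bounded. So the square contributes $O_A((Y^{-1/2}\abs{\nabla\Phi-N\bbm})^{-A})$, with $\nabla\Phi$ taken at its centre. Since $N\ge Y^{1/2}$, the squares and frequencies with $\abs{\nabla\Phi-N\bbm}\ge Y\Delta$ contribute $O(N^{-10})$ in total. Estimating the others trivially, we get
\begin{gather*}
\sum_\bj\abs{T(\bj)}\ll1+N^2\mathcal M,\\
\mathcal M=\sum_{\bj,\bbm}\meas\{\bx\in\mathcal D:\abs{2\mathcal H(\bx)\bj/R-\bbm/M}\ll\Delta\},
\end{gather*}
where $\mathcal D\subset(0,\infty)^2$ is a fixed compact box.

Write $\bx=(x,xz)$ and $t=\kappa^2z$. Direct calculation gives
\[
\mathcal H(\bx)=\frac{A(z)}{2x^2z^{3/2}(1+t)^2},\qquad A(z)=\begin{pmatrix}z^2(3+t)&z(t-1)\\ z(t-1)&-1-3t\end{pmatrix},
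\]
and $\det A(z)=-4z^2(1+t)^2$. So $\abs{A(z)\bj}\asymp R$, and only $\abs\bbm\asymp M$ occur. For given $z,\bj,\bbm$ the variable $x$ is confined to a set of measure $O(\Delta)$. If $\vartheta_\bj(z)$ is a continuous argument of the vector $A(z)\bj$, then, with angles taken modulo $2\pi$,
\begin{equation}\label{angles}
\mathcal M\ll\Delta\sum_\bj\sum_{\abs\bbm\asymp M}\meas\{z\asymp1:\abs{\vartheta_\bj(z)-\arg\bbm}\ll\Delta\}.
\end{equation}
The derivative $\vartheta_\bj'=\det(A\bj,A'\bj)/\abs{A\bj}^2$ is a bounded rational function of $z$ of bounded degree, and
\begin{equation}\label{form}
\frac{\det(A\bj,A'\bj)}{1+t}=(3-t)z^2j_1^2+6(1+t)zj_1j_2+(3t-1)j_2^2.
\end{equation}
This quadratic form has bounded coefficients and discriminant $16z^2(3t^2+2t+3)\gg1$. We split the sum in \eqref{angles} according to the size of $\vartheta_\bj'(z)$. We use that a sector of radius $\varrho\gg1$ and angle $\mu$ contains $O(\varrho^2\mu+\varrho)$ lattice points.

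\begin{enumerate}[label=(\roman*)]
\item Let $\mu\le\abs{\vartheta_\bj'(z)}<2\mu$ with $\Delta^{1/2}\le\mu\ll1$. For fixed $\bj$ these $z$ form $O(1)$ intervals. On each, $\vartheta_\bj$ is monotone and varies by $O(\mu)$. So $O(M^2\mu+M)$ vectors $\bbm$ occur, each with measure $O(\Delta/\mu)$. The total is $O(R^2M^2\Delta+R^2M\Delta^{1/2})$.
\item Let $\abs{\vartheta_\bj'(z)}<\Delta^{1/2}$. For fixed $z$, \eqref{form} confines $\bj$ to four sectors of angle $O(\Delta^{1/2})$. This leaves $O(R^2\Delta^{1/2}+R)$ vectors $\bj$, and $O(M^2\Delta+M)$ vectors $\bbm$ for each. Integrating over $z$, the total is $O(R^2M^2\Delta+R^2M\Delta^{1/2}+RM)$.
\end{enumerate}
Summing over dyadic $\mu$ we conclude that
\[
\mathcal M\ll RM\Delta\,(RM\Delta+R\Delta^{1/2}+1)\log N.
\]
By \eqref{sizes} we have $RM\Delta=N^{\e-1}RY^{1/2}\le N^\e$ and $R\Delta^{1/2}\ll N^\e$. Hence $\mathcal M\ll N^{3\e}$, as required.
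\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-every}]
Take $K=k$ in Proposition \ref{dual} and fix $Q$ and $c$. Put $\ell=\lceil L^2\rceil\asymp L^2$, and write $u=\ell n_1+u_0$, $v=n_2$, with $0\le u_0<\ell$. For each $u_0$ the sum over $(n_1,n_2)$ is $\max_D\abs{P_c(D)}$ times a sum as in Lemma \ref{vdc}, with
\[
\kappa=\ell^{-1/2},\qquad\bn_0=(u_0/\ell,0),\qquad q=4c,\qquad F=\frac{\nu\kappa}{2\pi}\asymp\frac kL.
\]
The hypotheses of the lemma hold, since
\[
qF\asymp X^2/L^2\gg N^2,\qquad q^5/F\ll(QL)^5/k=X^{10}/k^6\le1.
\]
Summing over $u_0$, and over $c$ by \eqref{Psup}, we find that up to a negligible error
\[
\mathcal O_k\ll k^\e\sum_Q\frac LX\,QL^2N\left(\frac XL\right)^{2/3}=k^\e\sum_Q\frac{X^{8/3}}{kL^{2/3}}\ll X^{8/3}k^{-1+\e}.\qedhere
\]
\end{proof}

\end{document}
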